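\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\title[Elementary amenability and bounded automata]{Elementary amenable bounded automata groups via counting cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\normal}{\trianglelefteq}
\newcommand{\Xt}{X^{*}}
\newcommand{\BA}{\mathfrak{B}}
\newcommand{\grp}[1]{\langle #1 \rangle}

\begin{document}

\begin{abstract}
Juschenko, Steinberg, and Wesolek proved that the iterated monodromy group of a post-critically finite polynomial is virtually abelian whenever it is elementary amenable. We give a short proof, which rests on counting the cycles of a single group element. The same argument shows that every elementary amenable bounded automata group is (locally finite)-by-(virtually abelian), and is virtually abelian if it is level transitive. This recovers their three other dichotomy theorems and confirms their conjecture on generalized basilica groups.
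\end{abstract}

\maketitle
\tableofcontents
\addtocontents{toc}{\protect\setcounter{tocdepth}{1}}

\section{Introduction}

Finite groups and abelian groups are amenable, and amenability survives the passage to subgroups, quotients, extensions, and directed unions. The groups that can be built in this way are the \textit{elementary amenable groups} of M. Day, \cite{Day}. Their structure was worked out by C. Chou, \cite{C}, and later by D. Osin, \cite{Os02}. The first amenable groups found outside this class were R. Grigorchuk's groups of intermediate growth, \cite{Gr84}, which act on rooted trees.

Rooted trees have since supplied many more amenable groups. L. Bartholdi, V. Kaimanovich, and V. Nekrashevych, \cite{BKN10}, showed that every group generated by a bounded automaton is amenable. K. Juschenko, \cite{Ju15}, gave a criterion for a group acting on a rooted tree to fail to be elementary amenable. Juschenko, B. Steinberg, and P. Wesolek then asked how far from abelian an elementary amenable bounded automata group can be, \cite[Question 1.1]{JSW}, and they settled the matter for several families, with a separate analysis for each. We here give one short argument which covers all of them.

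\subsection{Iterated monodromy groups}
Our first aim is a simple proof of the principal result of \cite{JSW}.

\begin{thm}[Juschenko--Steinberg--Wesolek; see Corollary~\ref{cor:monodromy}]\label{thm:img_intro}
If the iterated monodromy group of a post-critically finite polynomial is elementary amenable, then it is virtually abelian.
\end{thm}

The idea is as follows. If the group $G$ is infinite and elementary amenable, then it has a normal subgroup $M$ which is reproduced by taking sections and for which $G/M$ is infinite and virtually abelian. Take $g\in G$ of infinite order modulo $M$. On each level of the tree, boundedness forces $g$ to have boundedly many cycles through a given $M$-orbit, and each of these cycles meets that orbit in boundedly many points. The orbits of $M$ are thus of bounded size. As they grow exponentially unless $M$ is trivial, we conclude that $M=\{1\}$.

The proof is complete by the end of Section~\ref{sec:kneading}. Apart from textbook group theory, it uses one outside result, which is also the starting point of \cite{JSW}: Nekrashevych's theorem that these groups are generated by kneading automata. It needs no reduced forms, no ordinal rank, no preliminary theorem on odometers, and no case analysis of the generators.

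\subsection{Bounded automata groups in general}
Two further lemmas remove all special hypotheses, including self-similarity.

\begin{thm}[See Theorem~\ref{thm:general}]\label{thm:general_intro}
Let $G$ be a finitely generated group of bounded, finite state automorphisms of a regular rooted tree. If $G$ is elementary amenable, then $G$ is (locally finite)-by-(virtually abelian). If $G$ is also level transitive, then $G$ is virtually abelian.
\end{thm}

This contains the theorems of \cite{JSW} on balanced generalized basilica groups, on groups of abelian wreath type, and on groups with an odometer, and it proves \cite[Conjecture 1.7]{JSW}; see Corollary~\ref{cor:JSW}. The examples in \cite[Section 9]{JSW} show that the conclusions are sharp: the lamplighter group is a bounded automata group, and the infinite dihedral group is a level transitive one.

\subsection{Relation to earlier work}
Ruling out elementary amenability by finding a group again among the sections of its normal subgroups is the strategy of \cite{Ju15} and \cite{JSW}, and goes back to the treatment of the basilica group by Grigorchuk and A. \.Zuk, \cite{GZ02}. The ascending chain which produces $M$ in Theorem~\ref{thm:core} is the device of \cite[Lemma 4.1]{JSW}, with the pigeonhole principle in place of verbal subgroups. Lemma~\ref{lem:EA} is a consequence of the work of Chou and Osin, for which we give a direct proof. Lemma~\ref{lem:kneading} is known, see \cite[Lemma 6.7]{JSW}, and Lemma~\ref{lem:loc_finite} extends an argument given for generalized basilica groups in \cite[Section 7.1]{JSW}. The new ingredient is the count in Proposition~\ref{prop:count}. No result of \cite{JSW} is assumed.

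\section{Preliminaries}\label{sec:prelim}
Groups act on the left. We write $G(v)$ for the orbit of $v$ and $G_{(v)}$ for its stabilizer. A group is \textbf{involved} in $E$ if it is isomorphic to a quotient of a subgroup of $E$; this relation is transitive.

\subsection{Bounded automata groups}
Fix a finite alphabet $X$ with $|X|\geq 2$, and let $\Xt$ be the rooted tree of words over $X$. Its $n$-th level is $X^n$, and a group is \textbf{level transitive} if it is transitive on each $X^n$. The \textbf{section} of $g\in\Aut(\Xt)$ at $v\in\Xt$ is the automorphism $g_v$ determined by $g(vz)=g(v)g_v(z)$ for all $z\in\Xt$. We have
\begin{equation}\label{eq:cocycle}
(gh)_v=g_{h(v)}h_v,\qquad (g^{-1})_{g(v)}=(g_v)^{-1},\qquad g_{uv}=(g_u)_v.
\end{equation}

\begin{defn}
An automorphism $g$ is \textbf{finite state} if it has finitely many distinct sections, and \textbf{bounded} if $\sup_n|\{v\in X^n\mid g_v\neq 1\}|<\infty$. We denote by $\BA$ the set of automorphisms with both properties.
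\end{defn}

By \eqref{eq:cocycle}, $\BA$ is a group and is closed under taking sections. A \textbf{bounded automata group} is a finitely generated subgroup of $\BA$ that is closed under taking sections.

Let $S$ be a finite symmetric generating set of a group $G\leq\BA$. The following notation is used throughout.
\begin{enumerate}[$\bullet$]
\item $C\geq 1$ is an integer such that, for every $n$, at most $C$ pairs $(s,u)\in S\times X^n$ have $s_u\neq 1$.
\item $F$ is the finite set of all products of at most $C$ sections of elements of $S$.
\end{enumerate}

\begin{lem}\label{lem:paths}
Let $G$, $S$, and $F$ be as above.
\begin{enumerate}
\item For $v\in\Xt$ and $u\in G(v)$, there is $t\in G$ with $t(v)=u$ and $t_v\in F$.
\item If $s\in S$ has a cycle of length $\ell$ through $u\in \Xt$, then $(s^\ell)_u\in F$. If moreover $(s^\ell)_u\neq 1$, then $s$ has a non-trivial section at some vertex of this cycle.
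\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $t=s_k\cdots s_1$ with $s_i\in S$, take a vertex $v_0$, and set $v_i:=s_i(v_{i-1})$. Then $t_{v_0}=(s_k)_{v_{k-1}}\cdots(s_1)_{v_0}$. If $v_0,\dots,v_{k-1}$ are distinct, at most $C$ of these factors are non-trivial, so $t_{v_0}\in F$. For (1), apply this to a shortest word carrying $v$ to $u$. For (2), apply it to $s^\ell$.
\end{proof}

\subsection{Groups of sections}
For $H\leq\Aut(\Xt)$ and $v\in\Xt$, the map $h\mapsto h_v$ is a homomorphism on $H_{(v)}$. Its image is the \textbf{group of sections} $\sec_H(v)$, which is thus involved in $H$. It is immediate from the definition that
\begin{equation}\label{eq:sec}
\sec_H(uv)=\sec_{\sec_H(u)}(v)\quad\text{and}\quad [\sec_H(v),\sec_H(v)]\leq\sec_{[H,H]}(v).
\end{equation}

Suppose that $\sec_G(w)=G$ for some word $w$. Then $\sec_G(w^n)=G$ for all $n$, where $w^n$ is the $n$-fold concatenation. As $G_{(w^n)}$ maps onto $G$, for each $H\normal G$ the group $\sec_H(w^n)$ is normal in $G$ and has index at most $|G:H|$. If in addition $w$ is a letter and $G$ is transitive on $X$, then $G$ is level transitive, by induction on the level.

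\subsection{Elementary amenable groups}
Elementary amenability enters only through the next lemma.

\begin{lem}\label{lem:EA}
If $G$ is an infinite, finitely generated, elementary amenable group, then there is a finite index $H\normal G$ such that no finite index subgroup of $G$ is involved in $[H,H]$.
\end{lem}
\begin{proof}
Call a group \textit{big} if it involves a finite index subgroup of $G$. Suppose toward a contradiction that $[H,H]$ is big for every finite index normal subgroup $H$ of $G$, and hence for every finite index subgroup $H$. Let $\mc{C}$ be the class of groups $Q$ with the following property:
\begin{center}
if $E$ is big, $K\normal E$, and $E/K$ is involved in $Q$, then $K$ is big.
\end{center}
Plainly $\mc{C}$ is closed under taking subgroups and quotients. Let $E$, $K$, and $Q$ be as in the hypothesis of the property. We show that $K$ is big in three situations.

Say that $Q$ is finite or abelian. Some $A\leq E$ maps onto a finite index $H\leq G$, and the image of $A\cap K$ either has finite index in $H$ or contains $[H,H]$. Hence, $K$ is big.

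Say that $Q_1\normal Q$ with $Q_1$ and $Q/Q_1$ in $\mc{C}$. There is $K\leq K'\normal E$ such that $E/K'$ is involved in $Q/Q_1$ and $K'/K$ is involved in $Q_1$. Thus $K'$ is big, and then so is $K$.

Say that $Q$ is a directed union of groups $Q_i\in\mc{C}$. Finite index subgroups of $G$ are finitely generated, so $E$ has a finitely generated big subgroup $A$. The finitely generated group $A/(A\cap K)$ is involved in some $Q_i$, so $A\cap K$ is big, and hence so is $K$.

The class $\mc{C}$ therefore contains all elementary amenable groups. Taking $E=Q=G$ and $K=\{1\}$, we find that the trivial group is big. This is absurd, as $G$ is infinite.
\end{proof}

\section{The counting argument}\label{sec:count}

\subsection{Counting cycles}

\begin{prop}\label{prop:count}
Suppose that $G\leq\BA$ is finitely generated, $M\normal G$, and $w$ is a non-empty word with $\sec_G(w)=G$ and $\sec_M(w)=M$. If $G/M$ is infinite and virtually abelian, then $M$ fixes $w$.
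\end{prop}
\begin{proof}
Set $Q:=G/M$ and write $\bar h$ for the image of $h\in G$ in $Q$. Fix $g\in G$ such that $\bar g$ has infinite order. Choose the generating set $S$ to contain $g$, and let $C$ and $F$ be as in Section~\ref{sec:prelim}.

An element $q\in Q$ of infinite order is an $r$-th power for only finitely many $r\geq 1$. Indeed, let $\Zb^d\normal Q$ have finite index $e$. If $q=p^r$, then $q^e=(p^e)^r$ is a non-zero vector of $\Zb^d$ divisible by $r$. Since $F$ is finite, there is thus a constant $R$ such that
\begin{equation}\label{eq:R}
\text{if $f\in G\cap F^{-1}FF$ and $\bar f$ is an $r$-th power of infinite order, then $r\leq R$.}
\end{equation}

Fix $n\geq 1$ and set $v:=w^n$. Taking the section at $v$ maps $G_{(v)}$ onto $G$ and $M_{(v)}$ onto $M$, so it induces a surjective homomorphism
\[
\theta:G_{(v)}M/M\rightarrow Q.
\]
The domain has finite index in $Q$, hence the same Hirsch length as $Q$. The kernel of $\theta$ is therefore finite, and $\theta$ sends elements of infinite order to elements of infinite order.

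Consider a cycle of $g$ through some $u\in M(v)$. Say that it has length $\ell$ and that $r$ of its points lie in $M(v)=M(u)$. Since $g$ permutes the orbits of $M$, the number $r$ divides $\ell$, and $g^{\ell/r}(u)\in M(u)$. By Lemma~\ref{lem:paths}, there is $t\in G$ with $t(v)=u$ and $t_v\in F$. Set $h:=t^{-1}g^{\ell/r}t$. We have $h(v)\in M(v)$, so $\bar h$ lies in the domain of $\theta$. The power $h^r$ fixes $v$, and its section there is
\[
f:=(t_v)^{-1}(g^\ell)_u\,t_v\in G\cap F^{-1}FF,
\]
again by Lemma~\ref{lem:paths}. Thus $\bar f=\theta(\bar h)^r$, and this element has infinite order because $\bar h$ does.

We draw two conclusions. First, $r\leq R$ by \eqref{eq:R}. Second, $(g^\ell)_u\neq 1$, so the cycle contains one of the at most $C$ vertices of its level at which $g$ has a non-trivial section. Hence, at most $C$ cycles of $g$ meet $M(v)$, each in at most $R$ points, and
\[
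|M(w^n)|\leq CR\quad\text{for all }n\geq 1.
\]
On the other hand, $\sec_M(w)=M$ gives $|M(w^{n+1})|=|M(w)|\cdot|M(w^n)|$, so $|M(w^n)|=|M(w)|^n$. It follows that $|M(w)|=1$.
\end{proof}

\subsection{Elementary amenable groups that reproduce themselves}

\begin{thm}\label{thm:core}
Suppose that $G\leq\BA$ is finitely generated and elementary amenable and that $\sec_G(w)=G$ for some non-empty word $w$. Then there is $M\normal G$ such that $G/M$ is virtually abelian and $M$ fixes $w^n$ for all $n$. In particular, if $G$ is level transitive, then $G$ is virtually abelian.
\end{thm}
\begin{proof}
We may assume that $G$ is infinite. Let $H$ be given by Lemma~\ref{lem:EA}. The normal subgroups $H_i:=\sec_H(w^i)$ have index at most $|G:H|$ in the finitely generated group $G$, so $H_i=H_{i+k}$ for some $i\geq 0$ and $k\geq 1$. By \eqref{eq:sec}, $[H_i,H_i]$ is involved in $[H,H]$, so $H_i$ also satisfies the conclusion of Lemma~\ref{lem:EA}. Replacing $H$ with $H_i$ and $w$ with $w^k$, we may assume that $\sec_H(w)=H$.

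Set $N:=[H,H]$ and $N_j:=\sec_N(w^j)\normal G$. By \eqref{eq:sec}, $N=N_0\leq N_1$ and $N_{j+1}=\sec_{N_j}(w)$, so the $N_j$ form an ascending chain. Since $G/N$ is finitely generated and virtually abelian, the chain stabilizes at some $M\normal G$. We have $\sec_M(w)=M$, and $G/M$ is virtually abelian. Furthermore, $M$ is involved in $[H,H]$, so $G/M$ is infinite by the choice of $H$. Proposition~\ref{prop:count} now shows that $M$ fixes $w$, and as $\sec_M(w)=M$, it fixes every $w^n$.

If $G$ is level transitive, then the normal subgroup $M$ fixes pointwise the level of each $w^n$, so $M=\{1\}$.
\end{proof}

\section{Kneading automata groups}\label{sec:kneading}

In this section, the cycles of an automorphism are its cycles on $X$, including those of length one.

\begin{defn}
A \textbf{kneading automata group} is a subgroup of $\Aut(\Xt)$ generated by a finite set $Y$ which is closed under taking sections and satisfies the conditions below.
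\begin{enumerate}[(K1)]
\item Every $h\in Y\setminus\{1\}$ equals $g_x$ for exactly one pair $(g,x)\in Y\times X$.
\item Every cycle of every $g\in Y$ contains at most one letter $x$ with $g_x\neq 1$.
\item The bipartite graph which has a vertex for each letter and a vertex for each cycle of each $g\in Y\setminus\{1\}$, and which joins a cycle to the letters it contains, is a tree.
\end{enumerate}
\end{defn}

\begin{thm}[{Nekrashevych, \cite[Theorem 6.10.8]{N05}}]\label{thm:nek}
The iterated monodromy group of a post-critically finite polynomial of degree at least two is isomorphic to a kneading automata group.
\end{thm}

\begin{lem}\label{lem:kneading}
A kneading automata group $G$ is a level transitive subgroup of $\BA$, and $\sec_G(x)=G$ for every $x\in X$.
\end{lem}
\begin{proof}
By (K1) and induction on $n$, every $h\in Y\setminus\{1\}$ equals $g_v$ for exactly one pair $(g,v)\in Y\times X^n$. All sections of elements of $Y$ lie in $Y$, so $Y\subseteq\BA$ and $\sec_G(x)\leq G$.

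Write $x\sim y$ if some $t\in G$ has $t(x)=y$ and $t_x=1$. This is an equivalence relation on $X$. By (K2), all but at most one of the steps $y\mapsto g(y)$ around a cycle of $g\in Y$ have trivial section, so the cycle lies in a single class. The graph in (K3) is connected, so there is only one class. In particular, $G$ is transitive on $X$.

Fix $x\in X$ and $h\in Y\setminus\{1\}$, and write $h=g_y$ with $g\in Y$ and $y\in X$. Take $s\in G$ witnessing $x\sim y$ and $t\in G$ witnessing $g(y)\sim x$. Then $tgs$ fixes $x$, and $(tgs)_x=h$. Hence, $\sec_G(x)=G$, and level transitivity follows.
\end{proof}

\begin{cor}\label{cor:monodromy}
An elementary amenable kneading automata group is virtually abelian. In particular, Theorem~\ref{thm:img_intro} holds.
\end{cor}
\begin{proof}
Lemma~\ref{lem:kneading} verifies the hypotheses of Theorem~\ref{thm:core}. The second claim follows from the first by Theorem~\ref{thm:nek}.
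\end{proof}

\section{The general case}\label{sec:general}

\subsection{Two lemmas}
The first lemma supplies groups to which Theorem~\ref{thm:core} applies. The second describes the subgroup $M$ when the action is not level transitive.

\begin{lem}\label{lem:finitely_many}
If $G\leq\BA$ is finitely generated, then the groups $\sec_G(v)$ for $v\in\Xt$ are finitely generated subgroups of $\BA$, and only finitely many of them are distinct.
\end{lem}
\begin{proof}
Lemma~\ref{lem:paths} gives a left transversal for $G_{(v)}$ in $G$, containing $1$, whose members have their sections at $v$ in $F$. By Schreier's lemma, $G_{(v)}$ is generated by elements of the form $(t')^{-1}st$, where $s\in S$, both $t$ and $t'$ lie in the transversal, and $t'(v)=st(v)$. The section of such an element at $v$ is $(t'_v)^{-1}s_{t(v)}t_v$. Every $\sec_G(v)$ is thus generated by a subset of the finite set $F^{-1}FF$.
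\end{proof}

\begin{lem}\label{lem:loc_finite}
Suppose that $G\leq\BA$ is finitely generated and that $\sec_G(w)=G$ for some non-empty word $w$. If $M\normal G$ fixes $w^n$ for all $n$, then $M$ is locally finite.
\end{lem}
\begin{proof}
The action on the words of length divisible by $|w|$ is faithful, bounded, and finite state. Taking $X^{|w|}$ as the alphabet, we may thus assume that $w$ is a letter. We show that every orbit of $M$ has at most $|X|^{C+1}$ elements. This embeds $M$ in a Cartesian power of a finite symmetric group, and such a power is locally finite.

The set $T:=\bigcup_{n\geq 0}G(w^n)$ is $G$-invariant, closed under taking prefixes, and fixed pointwise by $M$. Take $u\notin T$. As $M$ is normal, we may move $u$ by an element of $G$ and assume that $u=w^my$, where $w^m$ is the longest prefix of $u$ in $T$. Let $x$ be the first letter of $y$. For any $n\geq 0$, the equality $\sec_G(w^n)=G$ shows that $w^nx\in T$ if and only if $x\in G(w)$. Since $w^mx\notin T$, no $w^nx$ lies in $T$. The same equality gives
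\[
|M(u)|\leq|G(y)|\leq|G(w^ny)|\quad\text{for all }n\geq 0.
\]

If $|y|\leq C+1$, we are done. Otherwise, for $0\leq n\leq C$, let $p_n$ be the prefix of $w^ny$ of length $C+1$. The longest prefix of $p_n$ in $T$ has length $n$, so $p_0,\dots,p_C$ lie in $C+1$ different orbits of $G$ on $X^{C+1}$. On one of these orbits, say $G(p_n)$, all sections of elements of $S$ are trivial. By \eqref{eq:cocycle}, every element of $G$ has trivial section at $p_n$. Hence, $|G(w^ny)|=|G(p_n)|\leq|X|^{C+1}$.
\end{proof}

\subsection{Elementary amenable groups of bounded automorphisms}

\begin{thm}\label{thm:general}
If $G\leq\BA$ is finitely generated and elementary amenable, then $G$ is (locally finite)-by-(virtually abelian). If $G$ is also level transitive, then $G$ is virtually abelian.
\end{thm}
\begin{proof}
Both properties in the conclusion pass to subgroups, quotients, and finite direct products. Both also pass to a group from a normal subgroup of finite index; for the first property, intersect the finitely many conjugates of the locally finite kernel.

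Let $n$ be the number of distinct groups of sections of $G$, which is finite by Lemma~\ref{lem:finitely_many}. The pointwise stabilizer of $X^n$ is normal of finite index in $G$ and embeds in $\prod_{v\in X^n}\sec_G(v)$. It thus suffices to show that each $\sec_G(v)$ with $v\in X^n$ has the required property.

The word $v$ has $n+1$ prefixes, so we can write $v=uwz$ with $w$ non-empty and $\sec_G(u)=\sec_G(uw)=:K$. By \eqref{eq:sec}, $\sec_K(w)=K$, and $\sec_G(v)=\sec_K(z)$ is involved in $K$. The group $K\leq\BA$ is finitely generated and elementary amenable, so it is (locally finite)-by-(virtually abelian) by Theorem~\ref{thm:core} and Lemma~\ref{lem:loc_finite}. If $G$ is level transitive, then so is $K=\sec_G(u)$, and $K$ is virtually abelian by Theorem~\ref{thm:core}.
\end{proof}

We finally deduce the remaining dichotomies of \cite{JSW}. The generalized basilica groups and the groups of abelian wreath type considered there are particular bounded automata groups, and nothing else about them is needed. A bounded automata group $G$ is \textbf{self-replicating} if it is transitive on $X$ and $\sec_G(x)=G$ for all $x\in X$. An \textbf{odometer} is an automorphism $d$ that permutes $X$ in a single cycle, has section $d$ at one letter, and has trivial section at the others.

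\begin{cor}\label{cor:JSW}
Let $G$ be an elementary amenable bounded automata group.
\begin{enumerate}
\item $G$ is (locally finite)-by-(virtually abelian). This applies in particular to generalized basilica groups, balanced or not.
\item If $G$ is self-replicating, then $G$ is virtually abelian. This applies in particular to self-replicating groups of abelian wreath type.
\item If $G$ contains an odometer, then $G$ is virtually abelian.
\end{enumerate}
\end{cor}
\begin{proof}
Self-replicating groups are level transitive. For an odometer $d$, the power $d^{|X|}$ fixes every letter and has section $d$ there, so $\grp{d}$ is level transitive as well. All three claims now follow from Theorem~\ref{thm:general}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BKN10}
L. Bartholdi, V. A. Kaimanovich, and V. V. Nekrashevych, \emph{On amenability of automata groups}, Duke Math. J. \textbf{154} (2010), no.~3, 575--598.

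\bibitem{C}
C. Chou, \emph{Elementary amenable groups}, Illinois J. Math. \textbf{24} (1980), 396--407.

\bibitem{Day}
M. M. Day, \emph{Amenable semigroups}, Illinois J. Math. \textbf{1} (1957), 509--544.

\bibitem{Gr84}
R. I. Grigorchuk, \emph{Degrees of growth of finitely generated groups and the theory of invariant means}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{48} (1984), 939--985.

\bibitem{GZ02}
R. I. Grigorchuk and A. \.Zuk, \emph{On a torsion-free weakly branch group defined by a three state automaton}, Internat. J. Algebra Comput. \textbf{12} (2002), 223--246.

\bibitem{Ju15}
K. Juschenko, \emph{Non-elementary amenable subgroups of automata groups}, arXiv:1504.00610 (2015).

\bibitem{JSW}
K. Juschenko, B. Steinberg, and P. Wesolek, \emph{On elementary amenable bounded automata groups}, arXiv:1712.08418 (2017). Numbering refers to this version.

\bibitem{N05}
V. Nekrashevych, \emph{Self-similar groups}, Mathematical Surveys and Monographs, vol. 117, American Mathematical Society, Providence, RI, 2005.

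\bibitem{Os02}
D. V. Osin, \emph{Elementary classes of groups}, Math. Notes \textbf{72} (2002), 75--82.

\end{thebibliography}

\end{document}
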